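# Special Lagrangian fibrations from a group law: a short proof of Goldstein's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldstein proved that the torus orbits in an invariant anticanonical divisor deform to special Lagrangian fibrations on large parts of nearby Calabi–Yau hypersurfaces. Existing proofs first deform the individual tori and must then show that the deformed tori form a fibration. We instead solve for the torus through a prescribed point. Uniqueness in the implicit function theorem then says that the solutions are the orbits of a free torus action, which gives both the fibration and its smoothness. The proof uses Fourier series and the implicit function theorem. It needs no moduli space, Hodge theory, Schauder estimate, elliptic regularity or symplectic normal form.

## 1. Introduction

### The theorem

Let $(M,\omega)$ be a compact Kähler manifold of complex dimension $n$, with a holomorphic Hamiltonian action of a compact torus $T$ of dimension $m$, where $1\le m<n$. Let $E$ be a $T$-equivariant holomorphic vector bundle of rank $n-m$, with an equivariant isomorphism $\det E\cong K_M^{-1}$. The main case is $m=n-1$ and $E=K_M^{-1}$.

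Fix an invariant section $\eta\in V=H^0(M,E)$ with zero set $D$. For $p\in V$, let $D_p$ be the zero set of $\eta+p$. Where $\eta+p$ is transverse to zero, adjunction gives a holomorphic volume form $\varphi_p$ on $D_p$. Locally it is defined by
$$dh_1\wedge\dots\wedge dh_{n-m}\wedge\varphi_p=\Omega ,$$
where the $h_j$ are the components of $\eta+p$ in a holomorphic frame of $E$, and $\Omega$ is the $n$-form dual to the determinant of that frame. Thus $\varphi_p$ depends smoothly on $p$, and $\varphi_0$ is $T$-invariant. A real $m$-dimensional submanifold of the transverse part of $D_p$ is *special Lagrangian of phase $\theta$* if $\omega$ and $\operatorname{Im}(e^{i\theta}\varphi_p)$ restrict to zero on it.

Let $X$ be a connected component of the transverse part of $D$, and assume that $T$ acts on $X$ with finite kernel.

**Theorem.** *Let $C\subset M$ be a compact set with $C\cap D\subset X$. There are a neighbourhood $P$ of $0$ in $V$ and a smooth function $p\mapsto\theta_p$ on $P$ with the following property. For every $p\in P$ there is an open subset $U_p$ of the transverse part of $D_p$, containing $C\cap D_p$, and a smooth trivial fibre bundle*
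$$U_p\longrightarrow B_p,\qquad B_p\subset\mathbb R^m\ \text{open},$$
*whose fibres are special Lagrangian tori of phase $\theta_p$.*

For $E=K_M^{-1}$ this gives the main theorem of Goldstein's paper [G, Theorem 3]. He starts from a compact invariant set $N\subset X$ and a tubular neighbourhood $U$ of $N$ in $M$. As in his proof, $U$ is understood to stay away from $D\setminus X$, so we take $C=\overline U$. His assumption that $K_M^{-1}$ is ample is not needed. When $E$ is a sum of line bundles, we obtain his extension to complete intersections [G, Corollary 1], where compactness and the moment map are tacit.

The only other theorem proved in [G] is Theorem 1, on invariant meromorphic volume forms. Section 5 gives a short proof of that too.

### Earlier proofs

The earlier arguments all descend from McLean's deformation theory [M].

* Goldstein [G] works on a Banach manifold of $C^{2,\alpha}$ embeddings and imports the surjectivity of the linearisation from [G0, §3.1]. He obtains a moduli space over a neighbourhood of $\eta$ and transports the orbits by a connection on it. That the transported tori fibre the required region is left as an exercise.
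* Ruan [R, Theorems 3.3, 4.1, 5.1] treats pencils in toric varieties. He fixes the symplectic form by a Hamiltonian-gradient flow and solves a second-order scalar equation using Schauder estimates. He obtains the fibration by showing that the deformation 1-forms of the new tori have no zeros.
* Zhang [Z, §4] perturbs a flat model. He solves for graphs with prescribed mean value, and a second implicit function argument shows that they form a fibration. This is the most direct earlier argument I know. It is the one used in Li's work on the SYZ conjecture, and it is summarised in [L, §2.6].

### What is new

The contribution is the proof. We normalise a graph $w$ by its value at one point, and measure it by a translation-invariant norm of $dw$. Moving the base point along a solution then gives a solution of exactly the same norm, so uniqueness becomes a group law. This removes two stages of the earlier arguments, and Fourier series shorten a third.

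| Task | Earlier proofs | This proof |
|---|---|---|
| Show that the tori are disjoint, cover the region and form a bundle | A separate argument after existence | They are the orbits of a free action |
| Pass from finite regularity to smoothness | Elliptic regularity, often tacit | The action is the flow of smooth vector fields |
| Invert the linearisation | Elliptic theory in Hölder spaces | Lagrange's identity on each Fourier mode |

Several ingredients are borrowed. The nonlinear operator, with exact forms as its target, is McLean's. The choice of phase and the lemma in Section 4, which we reprove, are Goldstein's. Deducing a flow from uniqueness and translation invariance is familiar from centre manifold theory, including its use for elliptic equations [K, CWW]. Obtaining regularity from smooth dependence on parameters is in the spirit of Angenent [A]. I do not know of an earlier use of these last two ideas to construct special Lagrangian fibrations.

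## 2. Two facts from calculus

Let $\Lambda\subset\mathbb R^m$ be a lattice, and put $\mathbb T=\mathbb R^m/\Lambda$ and $s=m+1$. Write $H^s$ for the $L^2$ Sobolev space on $\mathbb T$, with its usual translation-invariant norm. Recall that $H^r\subset C^0$ for $r>m/2$, by Cauchy–Schwarz applied to Fourier series. The following two facts are standard.

**(A) Composition.** *If $O\subset\mathbb R^l$ is open and $f$ is smooth on $\mathbb T\times O$, then $u\mapsto f(\cdot,u(\cdot))$ is a smooth map from $\{u\in H^s:u(\mathbb T)\subset O\}$ to $H^s$.*

Indeed, the derivatives of $u$ of order at most $s/2$ are bounded. When a derivative of order at most $s$ is expanded by the product or chain rule, each term has at most one factor of order greater than $s/2$. So $H^s$ is an algebra and the map is locally bounded. Taylor's formula with integral remainder then gives
$$\|f(\cdot,u+h)-f(\cdot,u)-f_u(\cdot,u)h\|_{H^s}=O(\|h\|_{H^s}^2).$$
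The same argument applies to the derivatives of $f$, so smoothness follows by induction.

**(B) Implicit functions.** *Let $F(q,w)$ be a smooth map into a Banach space, where $q$ lies in a manifold and $w$ in the open unit ball of a Banach space. Suppose that $F(q,0)=0$ and $D_wF(q,0)$ is invertible for all $q$ in a compact set $Z$. Then there is $\varepsilon\in(0,1)$ such that, for all $q$ near $Z$, the equation $F(q,w)=0$ has exactly one solution with $\|w\|<\varepsilon$. This solution is smooth in $q$.*

To see this, cover $Z$ by finitely many neighbourhoods given by the usual implicit function theorem, and let $\varepsilon$ be the least of their uniqueness radii. The local solutions vanish on $Z$, so they have norm less than $\varepsilon$ near $Z$.

## 3. Deforming the torus action

Write points of $\mathbb C^m/\Lambda$ as $z=x+iy$, with $x\in\mathbb T$ and $y\in\mathbb R^m$. The torus $\mathbb T$ acts by translating $x$. Put $X_r=\{|y|<r\}$, and fix $R>0$.

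**Proposition.** *Let $\alpha_p$ and $\beta_p$ be exact real forms of degrees $2$ and $m$ on $X_{R+3}$, depending smoothly on a finite-dimensional parameter $p$ near $0$. Suppose that $\alpha_0$ is a $\mathbb T$-invariant Kähler form with Lagrangian orbits, and that*
$$\beta_0=\operatorname{Im}(dz_1\wedge\dots\wedge dz_m).$$
*Then for small $p$ there is an open set $W_p$, with $X_R\subset W_p\subset X_{R+1}$, carrying a smooth free $\mathbb T$-action on whose orbits $\alpha_p$ and $\beta_p$ restrict to zero. The orbits are the fibres of a trivial bundle over an open subset of $\mathbb R^m$.*

**Proof.**

*Step 1: one torus through each point.* Consider the Banach space
$$\mathcal E=\{w\in H^{s+1}(\mathbb T,\mathbb R^m):w(0)=0\},\qquad \|w\|=\kappa\,\|dw\|_{H^s}.$$
It embeds continuously in $C^1$, and we choose the constant $\kappa$ so that $\sup|w|\le\|w\|$. Let $\mathcal F$ be the $H^s$-closure of the space of pairs consisting of a smooth exact $2$-form and a smooth exact $m$-form on $\mathbb T$.

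For $z\in X_{R+2}$ and $\|w\|<1$, define
$$\gamma_{z,w}(t)=z+t+iw(t)\quad(t\in\mathbb T),\qquad F(z,p,w)=(\gamma_{z,w}^*\alpha_p,\ \gamma_{z,w}^*\beta_p).$$
The map $F$ is smooth into $H^s$ by (A), applied to $u=(z,p,w,dw)$. Its values lie in $\mathcal F$ for smooth $w$, and hence for all $w$ by density. Also $F(z,0,0)=0$.

We compute $L=D_wF(z,0,0)$. For $a,b\in\mathbb R^m$ we have $\alpha_0(ia,ib)=\alpha_0(a,b)=0$. Moreover $g_z(a,b)=\alpha_0|_z(a,ib)$ is an inner product that depends only on $\operatorname{Im}z$. With $\gamma=\gamma_{z,w}$, it follows that
$$(\gamma^*\alpha_0)(a,b)=g_\gamma(a,\partial_bw)-g_\gamma(b,\partial_aw),\qquad \gamma^*\beta_0=\operatorname{Im}\det(I+i\,dw)\,dt,$$
where $dt=dt_1\wedge\dots\wedge dt_m$. Hence
$$Lw=\big(-d(w^\flat),\ (\operatorname{div}w)\,dt\big),\qquad w^\flat=g_z(w,\cdot).$$

This operator has constant coefficients and kills constants. If $v$ is the Fourier coefficient of $w^\flat$ at a frequency $k\ne0$, then that of $Lw$ is $i(-k\wedge v,\langle k,v\rangle)$, with inner products taken using $g_z$. Lagrange's identity
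$$|k\wedge v|^2+|\langle k,v\rangle|^2=|k|^2|v|^2$$
shows that $\|Lw\|_{H^s}$ is comparable to $\|w\|$. So $L$ is injective with closed range.

A pair of exact forms has no constant Fourier term, and its coefficient at $k\neq 0$ has the form $i(-k\wedge v',\lambda)$. We attain this coefficient by taking
$$v=v'+\frac{\lambda-\langle k,v'\rangle}{|k|^2}\,k.$$
So the range of $L$ contains all trigonometric polynomials in $\mathcal F$, and these are dense. Thus $L:\mathcal E\to\mathcal F$ is invertible.

Apply (B) with $Z=\overline{X_{R+1}}\times\{0\}$. For small $p$ and every $z\in X_{R+1}$, there is exactly one $w_z\in\mathcal E$ with
$$F(z,p,w_z)=0,\qquad\|w_z\|<\varepsilon,$$
and it depends smoothly on $(z,p)$. Fix such a $p$ and set
$$t*z=z+t+iw_z(t),\qquad W_p=\{z\in X_{R+1}:\ t*z\in X_{R+1}\text{ for all }t\in\mathbb T\}.$$
The set $W_p$ is open because $*$ is continuous and $\mathbb T$ is compact. It contains $X_R$ because $|w_z|<1$.

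*Step 2: the group law.* Let $z\in W_p$ and $\tau\in\mathbb T$. The function
$$\tilde w(t)=w_z(t+\tau)-w_z(\tau)$$
lies in $\mathcal E$ and has the same norm as $w_z$. It satisfies
$$\gamma_{\tau*z,\,\tilde w}(t)=\gamma_{z,w_z}(t+\tau),$$
so $F(\tau*z,p,\tilde w)=0$. By uniqueness, $\tilde w=w_{\tau*z}$. The last display now reads
$$t*(\tau*z)=(t+\tau)*z. \tag{1}$$
In particular $\tau*z\in W_p$. Since $0*z=z$, we have an action of $\mathbb T$ on $W_p$. It is free because $\operatorname{Re}(t*z)=\operatorname{Re}z+t$. By construction, $\alpha_p$ and $\beta_p$ restrict to zero on its orbits.

*Step 3: smoothness.* The map $w\mapsto dw(0)$ is bounded and linear on $\mathcal E$. So the vector field
$$Y_a(z)=a+i(\partial_aw_z)(0),\qquad a\in\mathbb R^m,$$
is smooth in $(a,z)$. By (1), the $C^1$ curve $\lambda\mapsto(\lambda a)*z$ is an integral curve of $Y_a$. Thus $a*z$ is the image of $z$ under the time-one flow of $Y_a$, and so is smooth in $(a,z)$.

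Finally, put $B_p=\{y\in\mathbb R^m:iy\in W_p\}$. The map
$$\mathbb T\times B_p\to W_p,\qquad(t,y)\mapsto t*(iy),$$
has the smooth inverse $z\mapsto\big(x,\operatorname{Im}((-x)*z)\big)$, where $x=\operatorname{Re}z$. This is the required trivialisation. ∎

## 4. Proof of the Theorem

It remains to choose coordinates in which the Proposition applies.

**Lemma** (cf. [G, Lemma 2]). *There are a lattice $\Lambda\subset\mathbb R^m$ and a biholomorphism $X\cong\mathbb C^m/\Lambda$ under which $T$ acts as the group of real translations and $\varphi_0=c\,dz_1\wedge\dots\wedge dz_m$, with $c\ne0$ constant. The orbits are Lagrangian in $X$.*

**Proof.** For $a\in\operatorname{Lie}T=\mathbb R^m$, let $\xi_a$ be the generating vector field and $\mu_a$ a Hamiltonian, so that $d\mu_a=\omega(\xi_a,\cdot)$. The function $\xi_b\mu_a=\omega(\xi_a,\xi_b)$ is constant on each orbit, and it vanishes at a maximum of $\mu_a$ on that orbit. So the orbits are isotropic.

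Since $M$ is compact, the action of $\mathbb R^m$ on $M$ and $E$ extends to a holomorphic action of $\mathbb C^m$, with $a+ib$ generating $\xi_a+J\xi_b$ on $M$. By the identity theorem this action preserves $\eta$, hence $X$, and likewise $\varphi_0$.

For a torus acting on a connected manifold, the generic stabiliser is the kernel of the action, by the principal orbit theorem [B, Ch. IV, §3]. So at some point of $X$ the generators $\xi_1,\dots,\xi_m$ are linearly independent. There they span a Lagrangian subspace of the tangent space of $X$, so they form a complex basis. The $\mathbb C^m$-orbit of that point is therefore open in $X$.

The invariant holomorphic function $\varphi_0(\xi_1,\dots,\xi_m)$ equals a constant $c\ne0$ on this open orbit, and hence on all of $X$. So every $\mathbb C^m$-orbit in $X$ is open. As $X$ is connected, it is a single orbit $\mathbb C^m/\Lambda$ with $\Lambda$ discrete, and $\varphi_0=c\,dz_1\wedge\dots\wedge dz_m$.

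If $a+ib\in\Lambda$, the trajectories of $\xi_a+J\xi_b$ in $X$ are closed. Along them $\mu_b$ has derivative $|\xi_b|^2$, so $b=0$. Thus $\Lambda\subset\mathbb R^m$. It has full rank because it contains the kernel of $\exp:\mathbb R^m\to T$. ∎

Choose $R$ with $C\cap D\subset X_R$.

*Identifying nearby zero sets.* Let
$$\mathcal D=\{(q,p)\in M\times V:q\in D_p\}.$$
By transversality, $\mathcal D$ is a manifold near $X\times\{0\}$, and its projection to $V$ is a submersion there. Let $\rho$ be a smooth retraction onto $X$ of a neighbourhood of $X$ in $M$.

The map $(q,p)\mapsto(\rho(q),p)$, from a neighbourhood of $X\times\{0\}$ in $\mathcal D$ to $X\times V$, is the identity on $X\times\{0\}$ and has invertible differential there. It is therefore a diffeomorphism near the compact set $\overline{X_{R+3}}\times\{0\}$. For a small ball $P\subset V$ about $0$, its inverse gives an open embedding
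$$\iota:X_{R+3}\times P\to\mathcal D,\qquad(z,p)\mapsto(\iota_p(z),p).$$
Here $\iota_0$ is the inclusion, and each $\iota_p$ maps into the transverse part of $D_p$.

The set $\big(\mathcal D\cap(C\times V)\big)\setminus\iota(X_R\times P)$ is closed in $C\times V$. Since $C$ is compact, its projection to $V$ is closed, and this projection does not contain $0$. After shrinking $P$, we therefore have
$$C\cap D_p\subset\iota_p(X_R)\qquad(p\in P). \tag{2}$$

*Choosing the phase.* Identify $\mathbb T$ with $\{y=0\}$, and put
$$c_p=\frac1{\operatorname{vol}\mathbb T}\int_{\mathbb T}\iota_p^*\varphi_p .$$
This is smooth in $p$, and $c_0=c\ne0$. After shrinking $P$ again, we can choose $\theta_p=-\arg c_p$ smoothly. Set
$$\alpha_p=\iota_p^*\omega,\qquad\beta_p=\operatorname{Im}\big(c_p^{-1}\iota_p^*\varphi_p\big)=|c_p|^{-1}\iota_p^*\operatorname{Im}(e^{i\theta_p}\varphi_p).$$

Both forms are closed, and $X_{R+3}$ deformation retracts onto $\mathbb T$. By homotopy invariance, $\alpha_p$ is cohomologous to $\alpha_0$, which restricts to zero on $\mathbb T$. The $m$-form $\beta_p$ has integral zero over $\mathbb T$. So both forms are exact.

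The Lemma gives the hypotheses on $\alpha_0$ and $\beta_0$, so the Proposition applies. Put $U_p=\iota_p(W_p)$. This set is open in $D_p$ and contains $C\cap D_p$ by (2). The images of the orbits fibre it trivially over $B_p$, and they are special Lagrangian tori of phase $\theta_p$. ∎

## 5. Invariant meromorphic volume forms

Goldstein proves [G, Theorem 1] using the existence of sections of $K_M\otimes L^k$ for large $k$ and an argument in the character lattice. One can instead pull back the standard logarithmic volume form of $\mathbb P^n$. The formula is classical, and it gives the optimal range of $k$.

**Proposition.** *Let a compact torus $T$ act holomorphically on a connected projective $n$-fold $M$ and on a very ample line bundle $L$ over it. For every $k\ge n+1$ there are nonzero sections $\sigma_1\in H^0(K_M\otimes L^k)$ and $\sigma_2\in H^0(L^k)$ such that $\sigma_1/\sigma_2$ is $T$-invariant.*

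**Proof.** Choose a basis $\zeta_0,\dots,\zeta_l$ of $H^0(L)$ consisting of $T$-eigenvectors. The functions $f_j=\zeta_j/\zeta_0$ embed $\{\zeta_0\ne0\}$, so after renumbering, $df_1\wedge\dots\wedge df_n\not\equiv0$. In a local frame of $L$,
$$S:=\zeta_0^{\,n+1}\,df_1\wedge\dots\wedge df_n=\sum_{j=0}^n(-1)^j\zeta_j\,d\zeta_0\wedge\dots\wedge\widehat{d\zeta_j}\wedge\dots\wedge d\zeta_n .$$
So $S$ is a nonzero holomorphic section of $K_M\otimes L^{n+1}$. Take $\sigma_1=\zeta_0^{k-n-1}S$ and $\sigma_2=\zeta_0^{k-n}\zeta_1\cdots\zeta_n$. Then
$$\frac{\sigma_1}{\sigma_2}=\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_n}{f_n}.$$
This form is invariant because each element of $T$ multiplies each $f_j$ by a constant. ∎

The example $(\mathbb P^n,\mathcal O(1))$ shows that the bound $n+1$ cannot be lowered.
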